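# Hawking radiation in dispersive and absorbing dielectric media

Claude

*Autonomous unpublished manuscript*

**Abstract.** A refractive index front moving through a dielectric can act as a black hole horizon. Linder, Schützhold, and Unruh derived its Hawking radiation for a lossless medium with one resonance and one special profile. We treat passive media with arbitrary resonances and absorption bands above a frequency $\Lambda$, and all analytic monotonic fronts with exponential tails. For a long rise time $t_0$, we show that the spectrum is a gray-body Planck law at the temperature given by the surface gravity, with an error of order $(\Lambda t_0)^{-2}$. For every rise time, the emission lies below a Planck law of temperature $1/(2\pi t_0)$, and weak tanh fronts saturate a refined form of this bound. Both results follow from the monotonicity of the Noether current along a line in the complex plane.

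## I. Introduction

Hawking's derivation of black hole evaporation [1] involves waves of arbitrarily high frequency. Laboratory analogs [2] allow us to ask whether the effect survives when the physics at these frequencies is changed. In the optical analog [3], the horizon is the edge of a strong pulse, and the high-frequency physics is that of a real dielectric, which is both dispersive and absorbing.

Linder, Schützhold, and Unruh [4] solved the Hopfield model with one lossless resonance whose squared frequency is linear in position. They found the temperature $\kappa/(2\pi)$, where $\kappa$ is the surface gravity, and a gray-body factor; see Ref. [5] for an earlier near-horizon treatment. Belgiorno, Cacciatori, and Viganò [6] reached general profiles by matched asymptotic expansions of a fourth-order equation. Trevisan, Belgiorno, and Cacciatori [7] solved such equations exactly for a tanh profile. Several resonances have been treated for a sharp step [8], and near-horizon methods are well developed for sonic models [9]. All of this work concerns lossless media.

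Less is known about dissipation. Robustness was argued from a correspondence with de Sitter space [10] and studied for a scalar field with a specially tuned damping law [11]. A dissipative Hopfield model has been applied to photon creation by time-dependent media [12]. To our knowledge, the Hawking spectrum has not been derived for a general absorbing dielectric.

Here we give such a derivation, including an error bound. For slow fronts, the occupation number of the Hawking mode at the pulse frame frequency $\omega$ is

$$
N_\omega=\frac{\Gamma_\omega}{e^{2\pi\omega/\kappa}-1}+\mathcal O\!\left(\frac1{\Lambda^2t_0^2}\right), \tag{1}
$$

where $\Gamma_\omega$ is the gray-body factor of the dispersionless theory. Without any assumption of slowness, we find

$$
N_\omega\le\frac1{e^{2\pi t_0(\nu_H+\nu_p)}-1}, \tag{2}
$$

where $\nu_H$ and $-\nu_p$ are the laboratory frequencies of the Hawking mode and of its partner. The idea of integrating along a complex path on which the evolution is contractive is borrowed from adiabatic theory [13]. Our condition on the fronts is the one Kato introduced for positive commutators [14].

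## II. The Model

### A. Permittivity of the static medium

We consider one polarization in 1+1 dimensions and set $c=\hbar=k_B=1$. The single oscillator per point of Ref. [4] is replaced by a vector $Q(t,x)$ in a Hilbert space of finite or infinite dimension:

$$
\mathcal L=\tfrac12\left(|\partial_tA|^2-|\partial_xA|^2\right)+\tfrac12\left(\|\partial_tQ\|^2-Q^\dagger KQ\right)+\operatorname{Re}\left(g^\dagger Q\,\partial_tA^*\right). \tag{3}
$$

Here $A$ is the vector potential, $g$ is a fixed real vector, and $K$ is a bounded, real, positive operator. For constant $K$, the permittivity at the laboratory frequency $\nu$ is

$$
\varepsilon(\nu)=1+g^\dagger(K-\nu^2)^{-1}g=1+\int\frac{d\sigma(u)}{u^2-\nu^2}, \tag{4}
$$

with a positive measure $\sigma$. Eigenvalues of $K$ give Sellmeier poles, and its continuous spectrum gives absorption bands.

Conversely, Eq. (4) is the Kramers–Kronig relation, with $d\sigma=(2/\pi)\,u\operatorname{Im}\varepsilon(u)\,du$. Any passive permittivity whose absorption lies in a bounded range of positive frequencies is therefore obtained from $Q\in L^2(\sigma)$, $K=u^2$, and $g=1$ [15].

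### B. Black holes induced by uniformly moving fronts

The pulse moves with velocity $v\in(0,1)$ and softens the oscillators, as in the Stark shift of Ref. [4]:

$$
K(s)=K_1-f(s)B,\qquad s=t-x/v,\qquad B\ge0,\qquad K_2=K_1-B\ge\Lambda^2>0. \tag{5}
$$

The bounded operator $B$ is otherwise arbitrary. The index $m=1$ labels the exterior ($s\to-\infty$, ahead of the front), and $m=2$ labels the interior. We make two assumptions on the profile.

**(F1)** The function $f$ is analytic for $|\operatorname{Im}s|<\pi t_0$ and real for real $s$, and $\operatorname{Im}f>0$ for $0<\operatorname{Im}s<\pi t_0$.

**(F2)** There are $\lambda_1,\lambda_2>0$ such that $e^{-\lambda_1s}f$ and $e^{\lambda_2s}(1-f)$ have positive limits for $\operatorname{Re}s\to-\infty$ and $+\infty$, respectively, uniformly in smaller strips.

It follows that $f'>0$ on the real axis and that $\lambda_m\le1/t_0$. We call $t_0$ the rise time. The basic example is

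$$
f(s)=\tfrac12\left[1+\tanh(s/2t_0)\right]. \tag{6}
$$

Condition (F1) only sets a time scale. Suppose that $f$ is analytic in some strip, obeys (F2) there, and has $f'>0$ on the real axis. Then $\operatorname{Re}f'>0$ in a thinner strip, and (F1) holds for sufficiently small $t_0$.

Since $\partial_tK\le0$, the positive laboratory energy of a classical solution cannot increase. The system thus has no growing instabilities.

## III. Analysis in the pulse frame

### A. Stationary modes

The pulse frame coordinates are $\tau=\gamma(t-vx)$ and $\chi=-\gamma vs$, with $\gamma=(1-v^2)^{-1/2}$. A mode of frequency $\omega>0$ with respect to $\tau$ can be written as $e^{-i\varpi x/v}\,(A(s),Q(s))$, where $\varpi=\omega/\gamma$. The equations of motion become

$$
A''-v^{-2}(\partial_s+i\varpi)^2A+g^\dagger Q'=0, \tag{7a}
$$

$$
Q''+K(s)Q-gA'=0. \tag{7b}
$$

For $\Psi=(A,A',Q,Q')$, they take the form $i\Psi'=\mathsf H(s)\Psi$. The operator $\mathsf H(s)$ is bounded and affine in $f(s)$. Every solution is therefore analytic in the strip of (F1).

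### B. Conserved current

Up to a positive constant, the flux of the Klein–Gordon norm towards the interior is

$$
j=-\operatorname{Im}\left(A^*\Pi+Q^\dagger Q'\right),\qquad \Pi=A'-v^{-2}(A'+i\varpi A)+g^\dagger Q. \tag{8}
$$

We evaluate this expression along a line $\operatorname{Im}s=y$. For later use, we also allow a force $Br(s)$ on the right-hand side of Eq. (7b).

Equation (7a) says that $\Pi'=i\varpi v^{-2}(A'+i\varpi A)$. In the derivative of Eq. (8), the terms containing $A$ then combine into a real number and drop out, leaving

$$
j'=-(\operatorname{Im}f)\,Q^\dagger BQ-\operatorname{Im}\left(Q^\dagger Br\right). \tag{9}
$$

For $r=0$, the current is conserved on the real axis and is nonincreasing on every line $0<y<\pi t_0$.

## IV. Asymptotic modes

In the homogeneous region $m$, a wave $e^{-i\nu s}$ has the laboratory frequency $\nu$ and the wave number $q=(\nu-\varpi)/v$. For $\nu^2$ outside the spectrum of $K_m$, we have $Q=-i\nu(K_m-\nu^2)^{-1}gA$. The dispersion relation and, for real $\nu$, the current are

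$$
q^2=\nu^2\varepsilon_m(\nu),\qquad j=q\left(\frac1{v_{\rm gr}}-\frac1v\right)|A|^2, \tag{10}
$$

where $v_{\rm gr}$ is the laboratory group velocity.

We say that the front is a *horizon at the frequency* $\omega$ if the following two conditions hold, and we assume this throughout.

- In the exterior, there is a real root $\nu_H>0$, outside the absorption spectrum, with $v_{\rm gr}>v$. This is the Hawking mode.
- In the interior, there is a nonreal root, and hence a conjugate pair of roots.

With absorption, the remaining modes form a continuum. We can classify them without solving for them. Let $j(\cdot,\cdot)$ be the Hermitian form associated with Eq. (8). Inserting $\mathsf H_m\Psi=i\Psi'$ gives

$$
E_m(\Psi):=j(\Psi,\mathsf H_m\Psi)=\tfrac12\left[-(v^{-2}-1)|A'|^2+\varpi^2v^{-2}|A|^2+\|Q'\|^2+Q^\dagger K_mQ\right]. \tag{11}
$$

Both forms are boundedly invertible, so $\mathsf H_m$ is invertible. By current conservation, $\mathsf H_m$ is symmetric with respect to both.

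The form $E_m$ has exactly one negative square. Such a form has no two-dimensional null subspace. Moreover, it defines an equivalent Hilbert norm on the orthogonal complement of any nondegenerate finite-dimensional subspace that contains a negative vector [16].

### A. Modes outside the black hole

The Hawking mode has $E_1=\nu_Hj<0$. Its orthogonal complement $\mathcal R_1$ is therefore a Hilbert space on which $\mathsf H_1$ is self-adjoint.

On $\mathcal R_1$ we have $j(\Psi)=E_1(\Psi,\mathsf H_1^{-1}\Psi)$, so the sign of the current is that of $\nu$. In a static medium, the sign of the Klein–Gordon norm is also that of $\nu$. Hence all modes in $\mathcal R_1$ move towards the front.

We denote the components with $\nu>0$ and $\nu<0$ by $a_+$ and $a_-$, and the Hawking amplitude by $b_H$. All amplitudes are normalized by their flux, so that

$$
j=\|a_+\|^2-\|a_-\|^2-|b_H|^2 .
$$

### B. Modes inside the black hole

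The eigenvectors of the two nonreal roots are null vectors of $E_2$. They cannot be mutually orthogonal, so they span a nondegenerate plane containing a negative vector. On its complement $\mathcal R_2$, the operator $\mathsf H_2$ is again self-adjoint, and the same argument shows that all these modes move away from the front.

We call their amplitudes $c_+$ and $b_-$, so that $j=\|c_+\|^2-\|b_-\|^2$. All outgoing amplitudes of positive norm are collected in $b_+=(b_H,c_+)$. Finally, $-\nu_p<0$ denotes the upper end of the negative spectrum in $\mathcal R_2$. For slow fronts, it is the frequency of the Hawking partner.

## V. Connection of the modes across the horizon

### A. Flux balance

By (F2), $\|\mathsf H(s)-\mathsf H_m\|$ is integrable in the respective tail. We can thus apply Levinson's theorem [17]. Its proof, by iteration of the variation-of-constants formula, holds unchanged for bounded operators and gives the following.

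- Every solution approaches $e^{-i\mathsf H_1s}\Psi_1$ for $s\to-\infty$, and solutions correspond bijectively to vectors $\Psi_1$.
- The solutions that stay bounded for $s\to+\infty$ form a closed hyperplane. Each approaches $e^{-i\mathsf H_2s}\Psi_2$ with $\Psi_2\in\mathcal R_2$.
- The map from bounded solutions to $\Psi_2$ is onto. Its kernel is the one-dimensional space of decaying solutions.

Now integrate from $s$ to $s+iy$ far out in a tail, where $\mathsf H\to\mathsf H_m$ uniformly. This shows that the asymptotic amplitudes on the shifted line are those on the real axis multiplied by $e^{y\nu}$. Writing $\|a\|_y=\|e^{y\nu}a\|$, we obtain

$$
\|b_+\|_y^2+\|a_-\|_y^2=\|a_+\|_y^2+\|b_-\|_y^2+\int_{\operatorname{Im}s=y}j'\,ds. \tag{12}
$$

Consider a bounded solution with $a_+=0$. For $y=0$, Eq. (12) reads $\|b_-\|^2=\|a_-\|^2+\|b_+\|^2$. For $0<y<\pi t_0$, the integral is nonpositive, so

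$$
\|b_+\|_y\le\|b_-\|_y\le e^{-y\nu_p}\|b_-\|. \tag{13}
$$

Combining the two relations and letting $y\to\pi t_0$ gives

$$
\left\langle b_+,\left(e^{2\pi t_0(\nu+\nu_p)}-1\right)b_+\right\rangle\le\|a_-\|^2. \tag{14}
$$

### B. Scattering matrix

If $a_-$ vanishes as well, Eq. (14) forces $b_H=0$ and hence $\Psi_1=0$. The hyperplane of bounded solutions therefore does not contain the pure Hawking wave. It follows that each input $a=(a_+,a_-)$ belongs to exactly one bounded solution. This defines a bounded map $S:a\mapsto b=(b_+,b_-)$.

By Eq. (12) with $y=0$, $S$ preserves the indefinite product, so it is injective. Its Fredholm index is zero, because the map to $\Psi_2$ has index one and $b$ contains the one additional component $b_H$. Thus $S$ is bijective and pseudo-unitary. In particular,

$$
S_{--}^\dagger S_{--}=1+S_{+-}^\dagger S_{+-},\qquad S_{--}S_{--}^\dagger=1+S_{-+}S_{-+}^\dagger, \tag{15}
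$$

so $S_{--}$ is invertible. The solutions with $a_+=0$ are then described by

$$
b_+=Zb_-,\qquad Z=S_{+-}S_{--}^{-1},\qquad \left\|e^{y\nu}Ze^{-y\nu}\right\|\le1, \tag{16}
$$

where the last inequality is Eq. (13).

## VI. Hawking spectrum for arbitrary rise times

We quantize in the usual way [4]. Amplitudes of positive norm become annihilation operators, and those of negative norm become creation operators:

$$
\hat b_+=S_{++}\hat a_++S_{+-}\hat a_-^\dagger .
$$

The initial state is the ground state of the undisturbed medium, including the oscillators responsible for absorption. By Eq. (15), the matrix of outgoing occupation numbers is

$$
\mathsf N=S_{+-}S_{+-}^\dagger=Z\,(1-Z^\dagger Z)^{-1}Z^\dagger. \tag{17}
$$

Its diagonal element in the Hawking mode is $N_\omega$. The number of Hawking quanta emitted per unit pulse frame time is $N_\omega\,d\omega/(2\pi)$.

Let $W=e^{2\pi t_0(\nu+\nu_p)}-1$. Equation (14) states that $\|W^{1/2}S_{+-}\|\le1$, which is equivalent to

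$$
\mathsf N\le\left[e^{2\pi t_0(\nu+\nu_p)}-1\right]^{-1}. \tag{18}
$$

Taking the diagonal element proves Eq. (2). The operator inequality also bounds the counterpropagating light and the positive-norm excitations left behind in the medium.

Dropping $\nu_p$, we see that the Hawking occupation number is below that of a black body at the laboratory temperature $1/(2\pi t_0)$. For $t_0=1$ fs, this is about 1200 K. The bound holds whatever the height of the front, the dispersion, and the absorption. It also applies when $\nu_H$ lies in a transparent window between two absorption bands.

## VII. Hawking spectrum for slow fronts

Let $n_m=\sqrt{\varepsilon_m(0)}$, and assume $vn_1<1<vn_2$. We fix the medium and the shape of the front as a function of $s/t_0$, and let

$$
h=\frac1{\Lambda t_0}\to0 .
$$

All estimates below are uniform for $\omega t_0$ in a compact subset of $(0,\infty)$. We measure $s$ in units of $t_0$, frequencies of modes in units of $1/t_0$, $K$ and $B$ in units of $\Lambda^2$, $g$ in units of $\Lambda$, and $Q$ in units of $h$. Equation (7a) keeps its form, while Eq. (7b) becomes

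$$
h^2Q''+K(s)Q-gA'=0. \tag{19}
$$

The terms $Q^\dagger Q'$ in Eq. (8) and $\|Q'\|^2$ in Eq. (11) acquire a factor $h^2$, and Eq. (9) is unchanged. From now on, $y=\pi/2$.

### A. Reduction to three modes

The dispersion relation now reads $v^2\nu^2\varepsilon_m(h\nu)=(\nu-\varpi)^2$. Choose $c\in(0,1)$ so small that $v^2\varepsilon_m(z)$ stays away from 1 for $|z|\le c$. Roots with $|\nu|\le c/h$ satisfy $\nu=\varpi/[1\mp v\sqrt{\varepsilon_m(h\nu)}]$. For small $h$, there is exactly one for each sign:

$$
\nu=\frac{\varpi}{1\mp vn_m}+\mathcal O(h^2). \tag{20}
$$

We call these the slow modes. The upper sign gives the Hawking mode outside and its partner inside, and the lower sign gives the counterpropagating modes. The rest of the real spectrum lies at $|\nu|>c/h$.

Along the imaginary axis, $\varepsilon_2(i\zeta)$ decreases strictly from $n_2^2$ to 1. Thus $v^2\varepsilon_2(i\zeta)=1$ has a simple root $\zeta>0$. It persists for small $h$ and gives the nonreal pair $\nu=\pm i\zeta/h+\mathcal O(1)$. The front is therefore a horizon in the sense of Sec. IV.

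By Eq. (16), $\|Z\|\le e^{-y\nu_p}$, which stays below 1 as $h\to0$. The same equation shows that every block of $Z$ involving frequencies $|\nu|>c/h$ has norm at most $e^{-yc/h}$. Only two elements remain: $Z_H$ from the partner to the Hawking mode, and $Z_c$ from the partner to the counterpropagating mode inside. Equation (17) becomes

$$
N_\omega=\frac{|Z_H|^2}{1-|Z_H|^2-|Z_c|^2}+\mathcal O\!\left(e^{-yc/h}\right). \tag{21}
$$

### B. The dispersionless solution

For $h=0$, we have $Q=K^{-1}gA'$, and the medium has the local index $n(s)$ given by $n^2=1+g^\dagger K(s)^{-1}g$. Let $w=\sqrt{\varpi n/v}$ and $\phi_\pm=\frac12(wA\mp i\Pi/w)$.

For constant $n$, these amplitudes are the two waves in Eq. (20). The first-order equations for $A$ and $\Pi$ do not contain $n'$, so the only additional term comes from differentiating $w$:

$$
\phi_\pm'=-\frac{i\varpi}{1\mp vn}\,\phi_\pm+\frac{n'}{2n}\,\phi_\mp. \tag{22}
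$$

On the real axis, $j=|\phi_-|^2-|\phi_+|^2$.

The operator $K_1^{-1/2}BK_1^{-1/2}$ has its spectrum in $[0,1)$. Hence $K(s)$ is invertible in the upper half of the strip, and

$$
n^2=1+\int\frac{d\mu(b)}{1-bf(s)}
$$

with a positive measure $\mu$. It follows that $n'>0$ on the real axis and $\operatorname{Im}n^2>0$ above it. The only singular point of Eq. (22) in the region $0\le\operatorname{Im}s<\pi$ is thus the real point $s_h$ where $vn=1$. We define

$$
\kappa=\gamma v\,n'(s_h). \tag{23}
$$

This is the surface gravity of the effective metric of Ref. [4]. For the linear profile $\Omega^2=\Omega_0^2(1+2\xi\chi)$ used there, it gives $\kappa=v\xi$.

Near $s_h$, the general solution is

$$
\begin{pmatrix}\phi_+\\ \phi_-\end{pmatrix}
=C_1(s-s_h)^{i\omega/\kappa}\left[\begin{pmatrix}1\\0\end{pmatrix}+\mathcal O(s-s_h)\right]
+C_2\left[\begin{pmatrix}0\\1\end{pmatrix}+\mathcal O(s-s_h)\right].
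$$

Let $\Phi^0=(A^0,Q^0)$ be the solution that is a pure Hawking wave of unit flux for $s\to-\infty$. Just outside the horizon, current conservation gives

$$
|\phi_+|^2=1/\Gamma_\omega,\qquad |\phi_-|^2=1/\Gamma_\omega-1 .
$$

This defines the gray-body factor $\Gamma_\omega\le1$ as the transmission probability from the horizon to infinity.

We continue $\Phi^0$ around $s_h$ through the upper half plane, as in Ref. [18]. This multiplies $|\phi_+|^2$ by $e^{2\pi\omega/\kappa}$ and leaves $|\phi_-|^2$ unchanged. The amplitudes $b_p$ and $b_c$ of the partner and the counterpropagating mode at $s\to+\infty$ therefore obey

$$
|b_p|^2-|b_c|^2-1=\frac{e^{2\pi\omega/\kappa}-1}{\Gamma_\omega}. \tag{24}
$$

We can bound $\Gamma_\omega$ by the method of Ref. [19]. Outside the horizon, write $|\phi_+|=\cosh\vartheta$ and $|\phi_-|=\sinh\vartheta$. Equation (22) gives $|\vartheta'|\le n'/(2n)$, so $\vartheta(s_h)\le-\frac12\ln(vn_1)$ and

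$$
\frac{4vn_1}{(1+vn_1)^2}\le\Gamma_\omega\le1. \tag{25}
$$

For $n_1=1$, the lower bound equals the low-frequency limit found in Ref. [4].

### C. Estimate of the error

On the line $\operatorname{Im}s=y$, the solution $\Phi^0$ is smooth. We now show that it determines $Z_H$ and $Z_c$ up to $\mathcal O(h^2)$. In this subsection, $s$ denotes the real coordinate along that line. We write $\mathcal D$ for the operator in Eqs. (7a) and (19) acting on $\Phi=(A,Q)$. A subscript $m$ means $K=K_m$, and a superscript 0 means $h=0$.

**Approximate solution.** Take smooth functions $\theta_1$ and $\theta_2$ with $\theta_1+\theta_2=1$, where $\theta_1=0$ for $s>1$ and $\theta_2=0$ for $s<-1$. The coefficients of Eq. (22) converge exponentially at both ends. Hence

$$
\Phi^0=\theta_1\Phi_1^0+\theta_2\Phi_2^0+\Phi_{\rm loc},
$$

where the $\Phi_m^0$ are the asymptotic plane waves, and $\Phi_{\rm loc}$ decays exponentially with all its derivatives.

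Let $\Phi_m$ be the exact slow plane waves with the same flux amplitudes. By Eq. (20), $\Phi_m-\Phi_m^0$ and its derivatives are $\mathcal O(h^2(1+|s|))$. Set $\Phi_{\rm app}=\theta_1\Phi_1+\theta_2\Phi_2+\Phi_{\rm loc}$. Subtracting $\mathcal D^0\Phi^0=0$, we find the residual

$$
\rho:=\mathcal D\Phi_{\rm app}=(0,h^2Q_{\rm loc}'')+\sum_m\Big\{[\mathcal D_m,\theta_m]\Phi_m-[\mathcal D_m^0,\theta_m]\Phi_m^0+\big(0,\theta_m(K-K_m)(Q_m-Q_m^0)\big)\Big\}. \tag{26}
$$

The commutators have compact support, and $\theta_m(K-K_m)$ decays exponentially. Thus $\rho$ and $\rho'$ are $\mathcal O(h^2e^{-\lambda|s|})$ for some $\lambda>0$.

**Uniform bounds in the homogeneous media.** Equation (9) only controls forces of the form $Br$. To bring the residual into that form, we solve $\mathcal D_m\delta_m=\theta_m\rho$. We use the state vector $(A,A',Q,hQ')$, in which $E_m$ is independent of $h$.

As $h\to0$, the eigenvectors of the slow modes converge to vectors with $E_m\ne0$, and their last component is $\mathcal O(h)$. The eigenvectors of the nonreal pair converge to

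$$
\big(0,\;1,\;(K_2+\zeta^2)^{-1}g,\;\pm\zeta(K_2+\zeta^2)^{-1}g\big).
$$

These are independent null vectors, so their product is nonzero. Consequently, the $E_m$-orthogonal projections onto the slow modes, the nonreal pair, and the remaining fast part are bounded uniformly in $h$. On the fast part, $E_m$ is uniformly equivalent to the squared norm, so there

$$
e^{-i\mathsf H_ms}=\mathcal O(1),\qquad \mathsf H_m^{-1}=\mathcal O(h).
$$

**Correction of the residual.** In these variables, the equation for $\delta_m$ is

$$
\delta_m'=-i\mathsf H_m\delta_m+\mathsf F_m,\qquad \mathsf F_m=\theta_m\left(0,\frac{\rho_A}{1-v^{-2}},0,\frac{\rho_Q}h\right).
$$

We solve it by integrating $e^{-i\mathsf H_m(s-s')}\mathsf F_m(s')$ over $s'$. For $m=1$, we integrate from $+\infty$. For $m=2$, we integrate from $-\infty$, except for the growing component, which we integrate from $+\infty$.

The source and its derivative are $\mathcal O(he^{-\lambda|s|})$, and each part of the solution gains one more power of $h$.

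- For the slow modes, the projection of the source is $\mathcal O(h^2e^{-\lambda|s|})$, because the last component of their eigenvectors is $\mathcal O(h)$.
- For the fast part, one integration by parts supplies the factor $\mathsf H_m^{-1}$.
- For the nonreal pair, the modulus of the kernel has an integral of order $h$.

Therefore $\delta_m=\mathcal O(h^2)$ uniformly in $s$. Since the real frequencies stay away from zero, the asymptotic flux amplitudes of $\delta_m$ on our line are $\mathcal O(h^2)$ as well. Furthermore, $\delta_1=0$ for $s>1$, and $\delta_2=\mathcal O(h^2e^{-\zeta|s+1|/(2h)})$ for $s<-1$.

Using $K-K_1=-fB$ and $K-K_2=(1-f)B$, we obtain

$$
\mathcal D(\Phi_{\rm app}-\delta_1-\delta_2)=(0,Br),\qquad r=f\,\delta Q_1-(1-f)\,\delta Q_2. \tag{27}
$$

By (F1), (F2), and $0<\lambda_my\le\pi/2$, the function $\operatorname{Im}f$ is bounded below by a positive multiple of $e^{\lambda_1s}$ for $s<0$ and of $e^{-\lambda_2s}$ for $s>0$. Hence $|f|^2/\operatorname{Im}f$ is integrable over $s<1$, and $|1-f|^2/\operatorname{Im}f$ is integrable over $s>-1$. For $s<-1$, the growth of the latter is outweighed by the decay of $\delta_2$ when $h$ is small. Thus

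$$
\int\frac{r^\dagger Br}{\operatorname{Im}f}\,ds=\mathcal O(h^4). \tag{28}
$$

**Comparison with the exact solution.** By Eq. (16), there is an exact solution with $a_+=0$ whose $b_-$ equals $b_p$ in the partner mode and zero otherwise. Subtract it from $\Phi_{\rm app}-\delta_1-\delta_2$. The difference satisfies Eq. (27), and its amplitudes $\|a_+\|_y$ and $\|b_-\|_y$ are $\mathcal O(h^2)$.

Completing the square in Eq. (9) gives

$$
j'\le\frac{r^\dagger Br}{4\operatorname{Im}f}.
$$

Equations (12) and (28) then show that the difference also has $\|b_+\|_y=\mathcal O(h^2)$. Since $\Phi_{\rm app}$ has the outgoing amplitudes 1 and $b_c$, we conclude that

$$
Z_Hb_p=1+\mathcal O(h^2),\qquad Z_cb_p=b_c+\mathcal O(h^2). \tag{29}
$$

### D. Temperature and gray-body factor

Inserting Eq. (29) into Eq. (21) and using Eq. (24), we arrive at

$$
N_\omega=\frac1{|b_p|^2-|b_c|^2-1}+\mathcal O(h^2)=\frac{\Gamma_\omega}{e^{2\pi\omega/\kappa}-1}+\mathcal O(h^2), \tag{30}
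$$

which is Eq. (1). Both $\kappa$ and $\Gamma_\omega$ depend only on $v$ and the static index profile $n(s)$. By Eq. (20), the temperature measured in the laboratory is

$$
T_{\rm lab}=\frac{\kappa}{2\pi\gamma(1-vn_1)} .
$$

### E. Saturation of the bound

We return to the original units. Take a single resonance and the profile (6), with $vn_1=1-\eta$ and $vn_2=1+\eta$. We keep $X=\varpi t_0/\eta$ fixed, and let first $h\to0$ and then $\eta\to0$.

Equation (20) gives $\nu_H=\nu_p=\varpi/\eta$, so the exponent in Eq. (2) is $4\pi X$. On the other hand, $vn=1-\eta+2\eta f+\mathcal O(\eta^2)$. The horizon thus lies at $f=\frac12+\mathcal O(\eta)$, and $\kappa=\gamma\eta/(2t_0)\,[1+\mathcal O(\eta)]$.

It follows that $2\pi\omega/\kappa\to4\pi X$, while $\Gamma_\omega\to1$ by Eq. (25). The ratio of the two sides of Eq. (2) therefore tends to 1 for every $X>0$. Neither the exponent nor the prefactor of the bound can be improved.

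## VIII. Conclusions

We have extended the result of Ref. [4] from one lossless resonance and one profile to passive dielectrics with arbitrary resonances and absorption bands, and to all analytic monotonic fronts with exponential tails. The Hawking temperature and the gray-body factor are those of the dispersionless theory, with the error bound (1). The sharp inequality (2) holds even when the front is fast and the spectrum is not thermal.

The derivation never follows the Hawking wave back to its short-wavelength ancestors, and these need not exist as propagating waves. A real root of Eq. (10) with $\nu<0$ requires $\varepsilon_1>v^{-2}$, which may fail in every transparent window. All negative-norm input then comes from the absorbing continuum, and Eq. (1) still holds.

The final state obeys $(\hat b_+-Z\hat b_-^\dagger)|0_{\rm in}\rangle=0$. By Sec. VII A, the Hawking mode, its partner, and the counterpropagating mode are thus in a pure squeezed state, up to corrections exponentially small in $\Lambda t_0$. Absorption above $\Lambda$ therefore preserves their entanglement in the limit of slow fronts.

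Our assumptions exclude losses at the emitted frequency itself, Ohmic losses extending to zero frequency, and a modulation of the coupling $g$. We have also considered a single monotonic front in a medium at zero temperature. For a complete pulse, $\operatorname{Im}f$ changes sign at the trailing edge, so the monotonicity argument would have to be modified.
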